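\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath,geometry,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\title[Meromorphic approximation without indeterminacy]{Meromorphic Approximation without Indeterminacy on Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We characterize, in terms of K\"ahler forms, the compact real analytic totally real submanifolds of a Stein manifold on which every continuous function is a uniform limit of meromorphic functions without points of indeterminacy.
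\end{abstract}
\maketitle

A compact $K\subset\C^N$ is \emph{rationally convex} if its complement is a union of algebraic hypersurfaces. The Oka--Weil theorem approximates the functions holomorphic near such a set by rational functions. On a Stein manifold $X$ there are two analogues of this notion: $K$ is \emph{meromorphically convex} if $X\setminus K$ is a union of complex hypersurfaces, and \emph{strongly meromorphically convex} if these can be taken principal. Hirschowitz~\cite{Hi} proved that on compacts of the first kind one can approximate by meromorphic functions. Boudreaux and Shafikov~\cite{BS} proved that on compacts of the second kind one can approximate by quotients of pointwise coprime entire functions. They also showed that a compact totally real submanifold is strongly meromorphically convex exactly when it is isotropic for an exact K\"ahler form.

Coprime functions may have common zeros, so both approximation theorems allow points of indeterminacy. In this paper we ask when these can be avoided, that is, when the approximants can be holomorphic maps $X\to\CP^1$. Theorem~\ref{t.approx} shows by a short argument that this is possible on every strongly meromorphically convex compact, and on every meromorphically convex compact in a Stein surface. In general, however, strong meromorphic convexity is not necessary and meromorphic convexity is not sufficient.

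Our main result, Theorem~\ref{t.main}, gives the exact condition for a compact real analytic totally real submanifold $S$. When $H_3(X,\Z)$ is finitely generated it reads as follows: \emph{every continuous function on $S$ is a uniform limit of holomorphic maps $X\to\CP^1$ if and only if $S$ is isotropic for a Hodge form $\omega$ with}
\[
[\omega]^2=0\quad\text{in }H^4(X,S;\R).
\]
Compared with the results of~\cite{BS} for such $S$, the conclusion is stronger and the exactness of $\omega$ is relaxed to a condition that is also necessary. The theorem is proved for arbitrary Stein manifolds, for maps into $\CP^n$, and with control of the line bundles involved. Necessity holds for smooth $S$. Our proof of sufficiency uses real analyticity, and gives the smooth case only for an open dense set of submanifolds.

Section~\ref{s.conv} is preparatory, and Section~\ref{s.approx} treats general compacts. In Section~\ref{s.DS} we give the Duval--Sibony theorem for a semigroup of line bundles. Section~\ref{s.char} contains the main theorem and examples. The principal construction, which moves a fibre of a holomorphic map off $S$, is carried out in Section~\ref{s.move}.

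\section{Convexity with respect to line bundles}\label{s.conv}

Throughout, $X$ is a connected Stein manifold of positive dimension, regarded as a closed submanifold of some $\C^N$. We write $\widehat K$ for the $\cO(X)$-convex hull of a compact $K$, and $G$ for a nonempty subsemigroup of $\Pic(X)$. Following Abe~\cite{Ab} and~\cite{BS}, we call $K$ \emph{$G$-meromorphically convex} if every point of $X\setminus K$ is a zero of a holomorphic section of some $L\in G$ that has no zeros on $K$. The choices $G=\Pic(X)$ and $G=\{1\}$ give meromorphic and strong meromorphic convexity. The semigroup of positive powers of $L$ is denoted by $\langle L\rangle$.

\begin{defn}
Let $U$ be an open neighbourhood of $K$. A section $a\in\Gamma(X,L)$ is \emph{adapted} to $(K,U)$ if there are $t_1,\dots,t_r\in\Gamma(X,L)$ without common zeros such that
\[
\max_i|t_i|<|a|\ \text{ on }K,\qquad \max_i|t_i|>|a|\ \text{ on }\widehat K\setminus U .
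\]
\end{defn}

The next proposition is the argument behind the theorems of Hirschowitz and Abe, combined with the classical Bernstein--Walsh estimate.

\begin{prop}\label{p.adapted}
Let $U\ne X$ be an open neighbourhood of a compact $K\subset X$.
\begin{enumerate}
\item[(i)] If every point of $X\setminus U$ is a zero of a section of a member of $G$ that has no zeros on $K$, then some $L\in G$ has a section adapted to $(K,U)$.
\item[(ii)] An adapted section remains adapted after a perturbation that is small on $\widehat K$, and after multiplication by a section of any line bundle that has no zeros on $K$.
\item[(iii)] If $a\in\Gamma(X,L)$ is adapted, there are $C>0$ and $\theta\in(0,1)$ such that for every bounded $f\in\cO(U)$ and every $p\geq1$ some $s\in\Gamma(X,L^p)$ satisfies
\begin{equation}\label{e.BW}
\|f-s/a^p\|_K\le C\theta^p\|f\|_U .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
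For $x\in X\setminus U$ take a section $a_x$ as in the hypothesis of (i). Take also a section $t_x$ of the same bundle with $t_x(x)\neq0$ and $|t_x|<|a_x|$ on $K$. A finite nonempty family of the sets $\{|t_x|>|a_x|\}$ covers $\widehat K\setminus U$. Let $a$ be the product of the corresponding $a_x$. The sections $t_xa/a_x$ satisfy the required inequalities away from the zeros of $a$. We add to them small multiples of finitely many sections generating the bundle, and (i) follows. The same device proves the second assertion of (ii), and the first is clear.

For (iii), the map $\Psi(x)=(x,t_1/a,\dots,t_r/a)$ embeds $X\setminus a^{-1}(0)$ as a closed submanifold of $\C^{N+r}$. The polynomial hull of $\Psi(K)$ lies in this submanifold, and by adaptedness it lies in $\Psi(U\setminus a^{-1}(0))$. A holomorphic retraction onto the submanifold extends $f$, with the same bound, to a fixed neighbourhood $\Omega$ of the hull.

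Choose a polynomial map $P$, whose components include nonzero multiples of the coordinates, such that $\Psi(K)\subset P^{-1}(\Delta)\subset\Omega$, where $\Delta$ is the open unit polydisc. By Cartan's extension theorem $f=\tilde f\circ P$ with $\tilde f\in\cO(\Delta)$. By the open mapping theorem we may require $|\tilde f|\le C\|f\|_U$ on a fixed smaller open polydisc containing $P(\Psi(K))$. The Taylor polynomials of $\tilde f$ therefore converge geometrically on $P(\Psi(K))$. It remains to note that a polynomial of degree at most $p$ in $\Psi$ has the form $s/a^p$.
\end{proof}

\section{Approximation without indeterminacy}\label{s.approx}

Boudreaux and Shafikov~\cite[Thms 2.1 and 5.2]{BS} proved the following: \emph{a function holomorphic near a $G$-meromorphically convex compact is a uniform limit on it of quotients of coprime sections of bundles in $G$.} Versions for projective and other non-Stein manifolds were obtained in~\cite{BGS,BS2}. Zeron~\cite{Ze} studied the approximation of maps from rationally convex sets into $\CP^n$ by rational maps whose indeterminacy lies off the set. Here we require that there be no indeterminacy anywhere on $X$. We regard $\C^n$ as the chart $\{z_0\ne0\}$ of $\CP^n$.

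\begin{theorem}\label{t.approx}
Let $K\subset X$ be a $G$-meromorphically convex compact and let $n\ge1$. Assume that $G=\{1\}$ or that $\dim X\le 2n$. Then every holomorphic map from a neighbourhood of $K$ to $\C^n$ is a uniform limit on $K$ of holomorphic maps $F:X\to\CP^n$ with $F^*\cO(1)\in G$.
\end{theorem}

\noindent For $G=\{1\}$ and $n=1$ the approximants are quotients of entire functions with no common zeros. The bound $2n$ is sharp, see Example~\ref{e.sphere}. We prove the theorem together with the following criterion, which reduces the approximation problem to the construction of a single map.

\begin{prop}\label{p.one}
Let $K$ be $\langle L\rangle$-meromorphically convex. Suppose that there are sections $s_0,\dots,s_n$ of positive powers of $L$, without common zeros on $X$, one of which has no zeros on $K$. Then the conclusion of Theorem~\ref{t.approx} holds with $G=\langle L\rangle$.
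\end{prop}

\begin{proof}[Proof of Theorem~\ref{t.approx} and Proposition~\ref{p.one}]
Let $f=(f_1,\dots,f_n)$ be bounded and holomorphic on a neighbourhood $U\Subset X$ of $K$. Suppose that $a,b_1,\dots,b_n$ are sections of positive powers of one bundle $L\in G$, that they have no common zeros, and that $a$ is adapted to $(K,U)$. By~\eqref{e.BW} we can approximate each $f_j$ on $K$ by a quotient $c_j/a^p$. After raising the $b_j$ to suitable powers, they are sections of the same bundle as $a^{p'}$ for some $p'>p$. For $\delta\ne0$ the components of
\[
F=\big[a^{p'}:c_1a^{p'-p}+\delta b_1:\dots:c_na^{p'-p}+\delta b_n\big]
\]
have no common zeros, and for small $\delta$ the map $F$ is close to $f$ on $K$. It thus suffices to find such $a,b_1,\dots,b_n$.

In the setting of the proposition, let $s_0$ have no zeros on $K$ and let $a_0$ be an adapted section of a power of $L$. Choose $k,l\ge1$ so that $(a_0s_0)^k$ and $s_1^l$ are sections of the same power of $L$. By Proposition~\ref{p.adapted}(ii), $a=(a_0s_0)^k+\delta s_1^l$ is adapted for small $\delta\neq0$. It has no common zero with $s_0,s_2,\dots,s_n$. This proves the proposition. Taking $s_0=1$ gives the theorem for $G=\{1\}$.

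Finally let $\dim X\le2n$, and let $a$ be an adapted section of $L\in G$. The Stein space $D=a^{-1}(0)$ has the homotopy type of a complex of dimension at most $2n-1$, see~\cite{Ha}. Since $\C^n\setminus\{0\}$ is $(2n-2)$-connected, $L^{\oplus n}|_D$ has a continuous section without zeros. By the Oka principle for bundles with homogeneous fibre~\cite[Ch.~5]{Fo} it has a holomorphic one. Cartan's Theorem B extends its components to the required $b_1,\dots,b_n$.
\end{proof}

\section{Duval--Sibony for $G$-Meromorphic Convexity}\label{s.DS}

From now on $S$ is a smooth compact totally real submanifold of $X$ without boundary, and $\iota:S\to X$ is the inclusion. It is \emph{isotropic} for $\omega$ if $\iota^*\omega=0$. Duval and Sibony~\cite{DS} proved that \emph{in $\C^N$ such a manifold is rationally convex if and only if it is isotropic for some K\"ahler form.} On Stein manifolds, Guedj~\cite{Gu} characterized meromorphic convexity by Hodge forms, that is, K\"ahler forms with integral class. Shafikov~\cite{Sh} recently showed that integrality cannot be omitted in general. Strong meromorphic convexity corresponds to exact forms by~\cite[Thm 3.2]{BS}.

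The next statement contains both characterizations. Its proof follows the method of~\cite{DS,Gu}, keeping track of the line bundle.

\begin{theorem}\label{t.DS}
The following are equivalent:
\begin{enumerate}
\item[(i)] $S$ is $G$-meromorphically convex.
\item[(ii)] $S$ is isotropic for a K\"ahler form representing $c_1(L)$ for some $L\in G$.
\end{enumerate}
Moreover, $S$ has a neighbourhood $U_0\Subset X$ such that (ii) holds for every bundle $L$ with a section adapted to $(S,U_0)$.
\end{theorem}

We normalize $d^c=\frac{i}{2\pi}(\bar\partial-\partial)$ and let $\rho$ be the squared Euclidean distance to $S$. We fix a cutoff function $\zeta$, equal to $1$ near $S$ and supported in a thin tube on which $\rho$ is smooth and strictly plurisubharmonic. A \emph{frame} is a section without zeros. The following two lemmas will also be needed later. Their proofs are given after that of the theorem.

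\begin{lemma}\label{l.sections}
Suppose that $L$ satisfies (ii). After replacing $L$ by a positive power, there are a smooth frame $v$ of $L|_S$, an integer $r$ and a number $\delta_0>0$ with the following property. For every complex-valued $f\in\mathcal C^\infty(S)$ with $\|f\|_{\mathcal C^r}<\delta_0$ and every $x\in X\setminus S$ there are $v_p\in\Gamma(X,L^p)$ such that $v_p(x)=0$ and
\[
v_p/(e^fv)^p\to1\quad\text{uniformly on $S$ as }p\to\infty .
\]
\end{lemma}

\begin{lemma}\label{l.correct}
Let $\omega$ be a K\"ahler form on $X$. There is $\eps_0>0$ with the following property. If $u$ is a smooth real function with $u=0$ and $|du|<\eps_0$ along $S$, and if $A>0$, then there is $\tilde u\in\mathcal C_c^\infty(X)$ such that $\omega+dd^c\tilde u>0$ and $A\rho\le\tilde u-u\le A'\rho$ near $S$ for some $A'$.

In particular, every smooth real $1$-form on $S$ of sufficiently small uniform norm equals $\iota^*d^c\tilde u$ for some $\tilde u$ with $\omega+dd^c\tilde u>0$.
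\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t.DS}]
Lemma~\ref{l.sections} with $f=0$ shows that (ii) implies (i). By Proposition~\ref{p.adapted}(i), the converse follows from the last assertion.

Choose $U_0$ so that $\zeta=1$ near $\overline U_0$, and let $a\in\Gamma(X,L)$ be adapted to $(S,U_0)$. For large $k$ the semipositive weight $\frac1{2k}\log\sum|t_i|^{2k}$ on $L$ is smaller than $\log|a|$ on $S$ and larger on $\widehat S\setminus U_0$. Add to it a strictly plurisubharmonic function that is small on $\widehat S$. Add also a smooth nonnegative plurisubharmonic function that vanishes on $\widehat S$ and is sufficiently large outside a small neighbourhood of $\widehat S$. This yields a smooth weight $\psi$ of positive curvature and $\eta>0$ such that
\[
\psi<\log|a|-\eta\ \text{ on }S,\qquad \psi>\log|a|+\eta\ \text{ on }X\setminus U_0 .
\]
The curvature $\omega_0$ of a regularized maximum of $\psi$ and $\log|a|$ is semipositive, vanishes near $S$, and is positive on $X\setminus U_0$. For small $\eps>0$ the form $\omega_0+\eps\,dd^c(\zeta\rho)$ is as required.
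\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.correct}]
We exploit the near convexity of the distance function, as in Duval~\cite{Du}. At a point of $\C^N$ near $S$, let $\Pi(\xi)$ be the squared length of the component of $\xi$ normal to $S$ at the nearest point. Then $\operatorname{Hess}\rho=2\Pi+O(\sqrt\rho)$ and $(d\rho)^2\le4\rho\,\Pi$. For $\rho_\delta=\sqrt{\rho+\delta^2}$ it follows that
\[
\operatorname{Hess}\rho_\delta(\xi)\ge\delta^2\rho_\delta^{-3}\,\Pi(\xi)-C|\xi|^2,
\]
with $C$ independent of $\delta$. Since $S$ is totally real, $\Pi(\xi)+\Pi(i\xi)\ge c|\xi|^2$. Hence there are $\eps_1,c_1>0$ such that, for all small $\delta$, the form $\omega+\eps_1dd^c(\zeta(\rho_\delta-\delta))$ is at least $\omega/2$ on $X$ and at least $c_1\omega/\delta$ on $\{\rho\le\delta^2\}$.

Let $\kappa\in\mathcal C_c^\infty(-1,1)$ equal $1$ near $0$. The second derivatives of $u\,\kappa(\rho/\delta^2)$ are bounded by $C\eps_0/\delta+C_u$, where $C$ does not depend on $u$. So if $\eps_0$ is small compared with $c_1$, then
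\[
\tilde u=\eps_1\zeta(\rho_\delta-\delta)+u\,\kappa(\rho/\delta^2)
\]
has the required properties for small $\delta$. For the last assertion, observe that $TS\cap iTS=0$. Thus any $1$-form $\lambda$ on $S$ equals $\iota^*d^cu$ for some $u$ vanishing on $S$ with $|du|\le C|\lambda|$ along $S$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.sections}]
As $X$ is Stein, the K\"ahler form in (ii) is the curvature of a Hermitian metric on $L$. Its Chern connection is flat over $S$. Multiplying the norm by $e^{-\tilde u}$, where $\iota^*d^c\tilde u$ is a suitable small closed form, we make the holonomy finite and keep the curvature positive. After passing to a power of $L$ there is a parallel unit frame $v$ over $S$.

Put $m=2\dim X+4$. Call a function or section \emph{flat} if its $\bar\partial$ is $O(\rho^{m/2})$. Smooth functions and sections on $S$ have flat extensions~\cite{HW}, and the extension of functions can be made continuous from $\mathcal C^r(S)$ to $\mathcal C^2$, with fixed compact support, for some $r$.

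Extend $v$ flatly. Along $S$ the form $\nabla v/v$ is complex linear and vanishes on $TS$. It is therefore the differential along $S$ of a flat function $h$ vanishing on $S$. (Construct $h$ locally on a maximal totally real submanifold containing $S$, extend it, and patch with flat extensions of a partition of unity.) Replacing $v$ by $e^{-h}v$ gives $\log|v|=O(\rho)$. By Lemma~\ref{l.correct} with $u=0$ we may change the metric so that
\[
|v|=1\ \text{ on }S,\qquad |v|\le e^{-\rho}\ \text{ near }S.
\]
These properties and the positivity of the curvature persist if, for a $\mathcal C^2$-small flat extension of $f$, we replace $v$ by $e^fv$ and multiply the norm by $e^{-\operatorname{Re}f}$. So we may assume $f=0$.

Let $\chi$ be a cutoff function equal to $1$ near $S$, supported close to $S$ and away from $x$. Then $|\bar\partial(\chi v^p)|=O(p^{1-m/2})$. Apply H\"ormander's theorem~\cite[Ch.~VIII, \S6]{De} to $L^p$ with an additional weight, independent of $p$, that compensates for the Ricci curvature and has a nonintegrable logarithmic pole at $x$. We obtain a solution of $\bar\partial y_p=\bar\partial(\chi v^p)$ with $y_p(x)=0$ and with $L^2$-norm $O(p^{1-m/2})$ near $S$. On balls of radius $1/p$ the metric of $L^p$ varies by a bounded factor, so the usual interior estimate gives $|y_p|=O(p^{\dim X+1-m/2})=O(1/p)$ on $S$. Take $v_p=\chi v^p-y_p$.
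\end{proof}

\section{Characterization of Approximation without Indeterminacy}\label{s.char}

A closed $2$-form $\omega$ with $\iota^*\omega=0$ defines a class $[\omega]\in H^2(X,S;\R)$. The equation $[\omega]^{n+1}=0$ means that $\omega^{n+1}=d\eta$ for a form $\eta$ with $\iota^*\eta=0$. We can now state the main result.

\begin{theorem}\label{t.main}
Let $S$ be a compact real analytic totally real submanifold of a Stein manifold $X$, let $G$ be a subsemigroup of $\Pic(X)$, and let $n\ge1$. The following are equivalent:
\begin{enumerate}
\item[(i)] Every continuous map $S\to\C^n$ is a uniform limit of holomorphic maps $F:X\to\CP^n$ with $F^*\cO(1)\in G$.
\item[(ii)] There are $L\in G$ and a continuous map $g:X\to\CP^n$, constant on $S$, such that $g^*\cO(1)\cong L$ topologically and $S$ is isotropic for a K\"ahler form representing $c_1(L)$.
\end{enumerate}
These conditions imply the following one, and are equivalent to it if $H_{2n+1}(X,\Z)$ is finitely generated:
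\begin{enumerate}
\item[(iii)] For some $L\in G$ there is a K\"ahler form $\omega$ representing $c_1(L)$ such that $\iota^*\omega=0$ and $[\omega]^{n+1}=0$ in $H^{2n+2}(X,S;\R)$.
\end{enumerate}
Every implication except (ii)$\Rightarrow$(i) and (iii)$\Rightarrow$(i) is proved for all smooth $S$.
\end{theorem}

The classes satisfying $[\omega]^{n+1}=0$ are not closed under addition. So in proving necessity we cannot multiply together the denominators of several approximants, and must get all the positivity from a single one. This is the purpose of the next lemma. Sufficiency rests on the proposition after it, which is proved in Section~\ref{s.move}.

\begin{lemma}\label{l.graph}
Every smooth compact totally real submanifold $S\subset X$ carries a smooth real function whose graph is strongly meromorphically convex in $X\times\C$.
\end{lemma}

\begin{prop}\label{p.move}
If $S$ is real analytic and (ii) holds, then there are $n+1$ sections of positive powers of $L$, without common zeros on $X$, one of which has no zeros on $S$.
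\end{prop}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Assume (ii). By Theorem~\ref{t.DS}, $S$ is $\langle L\rangle$-meromorphically convex. Continuous functions on $S$ are uniform limits of functions holomorphic near $S$, see~\cite{HW}. Thus (i) follows from Propositions~\ref{p.move} and~\ref{p.one}.

Assume (i). Let $f$ be the function of Lemma~\ref{l.graph}, let $\Gamma$ be its graph, and let $U_0$ be as in Theorem~\ref{t.DS}. Put $M=\|f\|_S+1$. The compact $(\widehat S\setminus U_0)\times\{|w|\le M\}$ is disjoint from $\Gamma$. Hence it is covered by finitely many sets $\{|h_j|<1\}$, where $h_j\in\cO(X)[w]$ and $|h_j|>1$ on $\Gamma$. Choose $F=[s_0:\dots:s_n]$, with $s_j\in\Gamma(X,L)$ and $L\in G$, so close to $(f,0,\dots,0)$ that $\mu=s_1/s_0$ satisfies $|\mu|<M$ and $|h_j(\cdot,\mu)|>1$ on $S$.

Every $x\in X\setminus U_0$ is then a zero of a section of a power of $L$ that has no zeros on $S$. If $x\notin\widehat S$, take $s_0(h-h(x))$ with $h\in\cO(X)$ and $|h(x)|>\|h\|_S$. If $s_0(x)=0$, take $s_0$. If $s_0(x)\neq0$ and $|\mu(x)|>M$, take $s_1-\mu(x)s_0$. In the remaining case $|h_j(x,\mu(x))|<1$ for some $j$, and we take $s_0^k\big(h_j(\cdot,\mu)-h_j(x,\mu(x))\big)$ with $k$ large. By Proposition~\ref{p.adapted}(i) and the last assertion of Theorem~\ref{t.DS}, $S$ is isotropic for a K\"ahler form representing $c_1(L)$. Since $F(S)\subset\C^n$, the map $F$ is homotopic to a map $g$ that is constant on $S$. This proves (ii).

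We turn to (iii). Two classes in $H^2(X,S;\R)$ with the same image in $H^2(X,\R)$ differ by the coboundary of a class in $H^1(S,\R)$. The product of such a coboundary with any relative class is zero, so the two classes have the same $(n+1)$-st power. Under (ii) we apply this to $[\omega]$ and to the pullback of the generator of $H^2(\CP^n,\mathrm{pt})$ by $g$, and obtain (iii).

Conversely, assume (iii) and let $H_{2n+1}(X,\Z)$ be finitely generated. The class $c_1(L)|_S$ is torsion, so a positive multiple of $c_1(L)$ lifts to some $\alpha\in H^2(X,S;\Z)$. By the preceding paragraph and the universal coefficient theorem, $\alpha^{n+1}$ is torsion. Represent $\alpha$ by a map $(X,S)\to(\CP^\infty,\mathrm{pt})$. The successive obstructions to deforming it into $\CP^n$, relative to $S$, lie in
\[
H^{j+1}\big(X,S;\pi_{j+1}(\CP^\infty,\CP^n)\big)=H^{j+1}\big(X,S;\pi_j(S^{2n+1})\big),\qquad 2n+1\le j<2\dim X.
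\]
Composition with $[z_0:z_1:\cdots]\mapsto[z_0^d:z_1^d:\cdots]$ multiplies $\alpha$ by $d$ and acts on the coefficient groups through a self-map of $S^{2n+1}$ of degree $d^{n+1}$. The first obstruction is $\pm\alpha^{n+1}$, so it is killed by a suitable $d$. For $j>2n+1$ the group $\pi_j(S^{2n+1})$ is finite. It is annihilated by maps of sufficiently divisible degree, because the telescope of these maps is the rational sphere~\cite{Su}. After finitely many compositions we obtain a map $g$ as in (ii) for a positive power of $L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.graph}]
We first claim that forms $dk+a\,df$, with $k,a,f$ smooth real functions, are uniformly dense among the smooth $1$-forms on $S$. Every $1$-form is a finite sum $\sum a_j\,df_j$, so by induction it suffices to approximate $a_1df_1+a_2df_2$. We use a corrugation in the manner of Nash~\cite{Na}. Put
\[
f=f_1+\frac{M}{T}\sin(Tf_2),\qquad a=a_1+\frac{2a_2}{M}\cos(Tf_2).
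\]
Then
\[
a\,df-a_1df_1-a_2df_2=\frac{2a_2}{M}\cos(Tf_2)\,df_1+\big(Ma_1\cos(Tf_2)+a_2\cos(2Tf_2)\big)df_2 .
\]
The first term on the right is $O(1/M)$, and the second differs from an exact form by $O(M/T)$. Taking $T\gg M\gg1$ proves the claim.

Apply the claim to $\iota^*d^c|z|^2$ and remove the small error by Lemma~\ref{l.correct}. This gives a strictly plurisubharmonic $\psi$ on $X$ with $\iota^*d^c\psi=dk+a\,df$. Extend $a$ to a function in $\mathcal C_c^\infty(X)$. Let $\eta\in\mathcal C_c^\infty(\R)$ satisfy $\eta(t)=t$ near $0$. If $\sup|\eta|$ is small and $A$ is then taken large,
\[
\Psi(x,w)=\psi(x)+2\pi a(x)\,\eta(\operatorname{Im}w)+A(\operatorname{Im}w)^2
\]
is strictly plurisubharmonic on $X\times\C$. The pullback of $d^c\Psi$ to the graph of $f$ is $dk$. So the graph is isotropic for $dd^c\Psi$, and Theorem~\ref{t.DS} with $G=\{1\}$ applies.
\end{proof}

The following examples show that for $n=1$ and $G=\Pic(X)$ condition (i) lies strictly between the two kinds of meromorphic convexity.

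\begin{example}\label{e.sphere}
Let $X_n$ be the total space of the pullback of $\cO(-1)$ from the first factor to the affine manifold $\{([z],[w])\in\CP^n\times\CP^n: z\cdot w\ne0\}$. It is a Stein manifold of dimension $2n+1$. The complement of the zero section is the quadric $Q=\{z\cdot w=1\}\subset\C^{2n+2}$. The sphere $S=\{w=\bar z\}\subset Q$ is polynomially convex in $\C^{2n+2}$. So $X_n\setminus S$ is covered by the zero section and by closures of algebraic hypersurfaces of $Q$ missing $S$. Hence $S$ is meromorphically convex in $X_n$.

The sphere $S$ bounds the unit disc bundle over $\{[w]=[\bar z]\}\cong\CP^n$, whose inclusion in $X_n$ is a homotopy equivalence. Therefore $H^*(X_n,S)\cong H^*(\CP^{n+1},\mathrm{pt})$ as rings. A K\"ahler form with $\iota^*\omega=0$ has positive integral over the fibre discs, so $[\omega]\neq0$ and $[\omega]^{n+1}\ne0$. Thus (i) fails. In particular the bound on the dimension in Theorem~\ref{t.approx} is sharp, and in dimension three the points of indeterminacy in Hirschowitz's theorem can be unavoidable.
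\end{example}

\begin{example}
Take $n=1$ above, and identify $S$ with the group of unit quaternions $z_1+z_2j$. Let $S'\subset X'=X_1\times Q$ be the graph of the squaring map $S\to S$. By Theorem~\ref{t.DS}, $S$ is isotropic for a Hodge form on $X_1$. It is also isotropic for the Euclidean form on $Q$, so $S'$ is isotropic for the sum. Since $X'\simeq S^2\times S^3$ and squaring has degree $2$, we have $H^4(X',S';\R)=0$. By Theorem~\ref{t.main}, every continuous function on $S'$ is a uniform limit of holomorphic maps $X'\to\CP^1$.

On the other hand, squaring is constant on the circle $\{z_1=0\}$, which bounds a fibre disc of $X_1$. So there is a nonconstant holomorphic disc in $X'$ with boundary in the simply connected manifold $S'$. By the argument principle, an entire function without zeros on $S'$ has no zeros on this disc. Hence $S'$ is not strongly meromorphically convex.
\end{example}

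\noindent\textbf{Remark.} We do not know whether (ii) implies (i) for every smooth $S$. It does for a $\mathcal C^\infty$-open dense subset of the submanifolds satisfying (ii). Indeed, (ii) is an open condition, because after a small perturbation of $S$ the form $\iota^*\omega$ is the differential of a small $1$-form and can be removed by a small $dd^c$-exact correction. Real analytic submanifolds are dense. Finally, the conclusion of Proposition~\ref{p.move} is stable under perturbation of $S$, and the rest of the proof applies to smooth $S$.

\section{Moving a Fibre off a Totally Real Manifold}\label{s.move}

In this section we prove Proposition~\ref{p.move}. The Oka principle supplies sections $s_0,\dots,s_n$ without common zeros, but gives no control on $S$, which need not be holomorphically convex. We gain control by repeating the substitution
\begin{equation}\label{e.move}
(s_0,s_1,s_2,\dots,s_n)\longmapsto(s_1,\ s_0^p+t,\ s_2,\dots,s_n),
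\end{equation}
where $t$ vanishes on $Z=\{s_1=\dots=s_n=0\}$. This never creates common zeros. The difficulty is that $t$ must dominate the exponentially large term $s_0^p$ on most of $S$ without producing unwanted zeros near $Z\cap S$.

We first fix some notation. Let $\cA$ be the algebra of functions on $S$ generated by the entire functions and their conjugates. It is dense in $\mathcal C(S)$. Since $S$ is real analytic, there are a neighbourhood $U\Subset X$ of $S$ and an antiholomorphic map $\varrho:U\to X$ with relatively compact image and $\varrho|_S=\mathrm{id}$. To obtain it, compose a holomorphic retraction of a Stein neighbourhood of $S$ onto a complexification of $S$ with the conjugation of the latter. For $h\in\cO(X)$ the function $\overline{h\circ\varrho}$ extends $\bar h|_S$. Thus \emph{every member of $\cA$ has a bounded holomorphic extension to $U$}.

We may replace $L$ by a positive power, composing $g$ with $[z_j]\mapsto[z_j^d]$. So we assume that Lemma~\ref{l.sections} holds for $L$ itself, with frame $v$. By Theorem~\ref{t.DS} and Proposition~\ref{p.adapted} we may also assume that $L$ has a section $a$ adapted to $(S,U)$. Let $\theta$ be the constant in~\eqref{e.BW}.

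A closed coordinate ball $B\subset S$ will be called \emph{small} if it lies in the interior of a closed coordinate ball $B'$ such that $\cO(X)$ is dense in $\mathcal C^r(B')$. Every point has a basis of such neighbourhoods. Indeed, real analytic coordinates on $S$ extend holomorphically to a ball in $\C^N$, where they are limits of polynomials.

\begin{defn}
A \emph{system} is a tuple $(s_0,\dots,s_n)$ of sections $s_j\in\Gamma(X,L^{k_j})$, $k_j\ge1$, without common zeros. We put $\Sigma=S\cap\{s_1=\dots=s_n=0\}$. A continuous map
\[
\varphi=(\varphi_0,\varphi')=(\varphi_0,\varphi_1,\dots,\varphi_n):S\to\C^{n+1}\setminus\{0\}
\]
is \emph{attainable} if for every $\eps>0$ there are a system, continuous frames $u_j$ of $L^{k_j}|_S$, and an integer $d\ge1$ such that
\begin{equation}\label{e.att}
|s_j/u_j-\varphi_j|<\eps\ \text{ on }S\quad(1\le j\le n),\qquad s_0=\varphi_0^d\,u_0\ \text{ on }\Sigma .
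\end{equation}
\end{defn}

For small $\eps$ the set $\Sigma$ lies in any prescribed neighbourhood of $\{\varphi'=0\}$. Hence, by Tietze's theorem, attainability is preserved when $\varphi_0$ is replaced by a function $\psi_0$ such that $\psi_0/\varphi_0$ has a continuous logarithm near $\{\varphi'=0\}$. The next lemma allows us to change the other components.

\begin{lemma}\label{l.key}
Let $\varphi$ be attainable, and let $B$ be a small ball on which $\varphi_0$ has no zeros. Let $\chi\ge0$ be a continuous function supported in the interior of $B$, let $c\in\C$, and let $1\le j\le n$. Then the map obtained by replacing $\varphi_j$ with $\varphi_j+c\chi$ is attainable.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p.move}]
Let $\varphi$ be attainable and $\delta=\min_S|\varphi|$. We claim that every continuous $\psi$ with $|\psi-\varphi|<\delta/4$ is attainable. Cover $S$ by the interiors of finitely many small balls, near each of which either $|\varphi_0|>\delta/2$ or $|\varphi'|>\delta/2$. Split the real and imaginary parts of the components of $\psi'-\varphi'$ into positive and negative parts, and use a partition of unity. This lets us pass from $\varphi'$ to $\psi'$ by finitely many additions of terms $c\chi$ as in the lemma, staying within $\delta/4$ of $\varphi'$ throughout.

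On a ball of the first kind the lemma applies directly. Near a ball of the second kind the last $n$ components have no common zero before or after the addition. We may therefore alter $\varphi_0$ there so that it equals $1$ on the ball, apply the lemma, and restore $\varphi_0$. Thus $(\varphi_0,\psi')$ is attainable. On $\{\psi'=0\}$ we have $|\psi_0/\varphi_0-1|<1/2$, and the claim follows. Consequently attainability is invariant under homotopy of maps $S\to\C^{n+1}\setminus\{0\}$.

By Grauert's Oka principle~\cite[Ch.~5]{Fo}, $g$ is homotopic to a holomorphic map $[s_0:\dots:s_n]$. As $\Pic(X)\cong H^2(X,\Z)$, we can take $s_j\in\Gamma(X,L)$. Lift the homotopy over $S$ to $\C^{n+1}\setminus\{0\}$, starting from a constant lift of $g|_S$. It ends at a map $(s_0/u,\dots,s_n/u)$, where $u$ is a continuous frame of $L|_S$. This map is attainable and null-homotopic. So the constant map $(0,1,0,\dots,0)$ is attainable, and~\eqref{e.att} with $\eps<1$ gives a system in which $s_1$ has no zeros on $S$.
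\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.key}]
After permuting and rescaling components we may assume $j=1$ and $c=1$. Fix a small $\eps>0$ and data satisfying~\eqref{e.att}. Put $\sigma_j=s_j/u_j$ and $\sigma=(\sigma_1,\dots,\sigma_n)$. We apply~\eqref{e.move} with $p$ large. Constants $C$ do not depend on $p$, and $o(1)$ denotes functions tending to zero uniformly on $S$ as $p\to\infty$.

\smallskip
\noindent\emph{Step 1: normalization.} Let $I\subset\cO(X)$ be the ideal generated by the products of $s_j$ with sections of $L^{-k_j}$, $1\le j\le n$. Each $h\in I$ vanishes on $Z$ and satisfies $|h|\le C|\sigma|$ on $S$. Write $1/u_j$ as a combination of global sections of $L^{-k_j}$ with continuous coefficients, and approximate the coefficients by members of $\cA$. In this way we may assume that $\sigma_j\in I\cA$. Then also
\[
q:=|\sigma|^2=\textstyle\sum_j\sigma_j\bar\sigma_j\in I\cA .
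\]

Squaring $s_0$, we may assume that $k_0=2k$. The continuous section $\tau=\varphi_0^du_0$ has no zeros on $B\cup\Sigma$ and equals $s_0$ on $\Sigma$. After multiplying $u_0$ by a function close to $1$, we may assume that $\tau=s_0$ near $\Sigma$ and that $\tau$ is smooth near $B$. Then $\tau=(e^\ell va)^k$ on $B$ for some $\ell\in\mathcal C^\infty(S)$.

Since $B$ is small, we can approximate $\ell$ on $B'$ by some $b\in\cO(X)$ and cut off the difference. This gives $f\in\mathcal C^\infty(S)$ with $\|f\|_{\mathcal C^r}<\delta_0$ and $f=\ell-b$ on $B$. Multiply $s_0$ and $u_0$ by $e^{-kb}$, so that $\tau=(e^fva)^k$ on $B$. Let $v_p$ be the sections that Lemma~\ref{l.sections} gives for this $f$, and define on $S$
\[
\gamma_p=\frac{\tau^p}{v_{kp}\,a^{kp}},\qquad \tilde\gamma_p=\frac{s_0^p}{v_{kp}\,a^{kp}} .
\]
Fix an open neighbourhood $W$ of $\Sigma$ in $S$ on which $|\sigma|<\eps$ and $\tau=s_0\ne0$. For some $M>1$ and all large $p$,
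\begin{equation}\label{e.gamma}
\gamma_p=1+o(1)\ \text{ on }B,\qquad \tilde\gamma_p=\gamma_p\ne0\ \text{ on }W,\qquad |\tilde\gamma_p|\le M^p\ \text{ on }S .
\end{equation}

\smallskip
\noindent\emph{Step 2: an analytic substitute for $\chi$.} Put $R=\theta^{-p/8}$. Choose real $\chi^*,\beta\in\cA$ such that $\chi^*\ge0$, $|\chi^*-\chi|<\eps$, $0\le\beta\le1$, $\beta>3/4$ on $\operatorname{supp}\chi$, and $\beta<1/4$ outside the interior of $B$. Set
\[
\chi_p=\chi^*\sum_{i>\nu/2}\binom{\nu}{i}\beta^i(1-\beta)^{\nu-i},\qquad \nu=\lfloor c_0p\rfloor .
\]
Here $c_0>0$ is so small that $\chi_p$ has a holomorphic extension to $U$ bounded by $CR^4$. On $S$ the sum takes values in $[0,1]$. It is within $(\sqrt3/2)^\nu$ of $0$ where $\beta\le1/4$, and within the same distance of $1$ where $\beta\ge3/4$. Multiplying $\chi_p$ by a fixed cutoff function that equals $1$ on $\{\beta\ge1/4\}$, we get functions $\chi_p'\ge0$ supported in $B$ such that, for some $\eta>0$ and all large $p$,
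\begin{equation}\label{e.chi}
|\chi_p'-\chi|<2\eps,\qquad |\chi'_p-\chi_p|\le CR^{-\eta}.
\end{equation}

\smallskip
\noindent\emph{Step 3: the new section.} Fix positive integers $m>1/(2\eta)$ and $J$ with $\theta^{-J/8}>M$, and put
\[
H=1+\sum_{i=1}^JR^{i}\,q^{2^im}.
\]
Since $q$ is bounded below on $S\setminus W$, the last term shows that
\begin{equation}\label{e.H1}
M^p/H\to0\quad\text{uniformly on }S\setminus W .
\end{equation}
If $y=R^{1/(2m)}|\sigma|\le1$, then $R^iq^{2^im}\le y^{2^{i+1}m}\le y$ for each $i$. If $y>1$, then $1-1/H<y$. In both cases
\begin{equation}\label{e.H2}
0\le1-1/H\le JR^{1/(2m)}|\sigma| .
\end{equation}

We claim that there is $t_p\in\Gamma(X,L^{kp})$, vanishing on $Z$, such that on $S$
\begin{equation}\label{e.tp}
t_p/a^{kp}=\sigma_1+(H-1)(\sigma_1+\chi_p)+o(1)\,|\sigma|H .
\end{equation}
Write $q^{2^im}$ as a finite sum $\sum_lh_{il}g_{il}$ with $h_{il}\in I^{2^im}$ and $g_{il}\in\cA$ independent of $p$. Then $|h_{il}|\le Cq^{2^{i-1}m}$ on $S$. By~\eqref{e.BW}, each function $g_{il}(\sigma_1+\chi_p)$ is within $C\theta^{p}R^4=CR^{-4}$ on $S$ of a quotient $t_{il}/a^{kp}$. The section $\sum_{i,l}R^ih_{il}t_{il}$ vanishes on $Z$. Its quotient by $a^{kp}$ differs from $(H-1)(\sigma_1+\chi_p)$ by at most
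\[
C\sum_{i=1}^JR^{i-4}q^{2^{i-1}m}\le CR^{-3}(q^m+H-1)\le CR^{-2}|\sigma|H,
\]
where the last inequality uses~\eqref{e.H2}. This is the reason for doubling the exponents in $H$: the error made in each term is absorbed by the preceding term. In the same way $\sigma_1\in I\cA$ is approximated with error $o(1)|\sigma|$ by means of a section vanishing on $Z$. This proves~\eqref{e.tp}.

Define $\tilde s_1=s_0^p+v_{kp}t_p\in\Gamma(X,L^{2kp})$. On $Z$ it equals $s_0^p\neq0$, so $(s_1,\tilde s_1,s_2,\dots,s_n)$ is a system. By~\eqref{e.chi}, \eqref{e.H2} and the choice of $m$, we have $(1-1/H)(\chi_p-\chi_p')=o(1)|\sigma|$. Hence~\eqref{e.tp} gives
\begin{equation}\label{e.new}
\tilde\sigma_1:=\frac{\tilde s_1}{v_{kp}\,a^{kp}H}=\sigma_1+\mu_p+o(1)|\sigma|,\qquad
\mu_p:=\frac{\tilde\gamma_p}{H}+\Big(1-\frac1H\Big)\chi_p' .
\end{equation}
It remains to verify the two parts of~\eqref{e.att} for the new system.

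\smallskip
\noindent\emph{Step 4: approximation of $\varphi_1+\chi$.} We show that for large $p$ and every $x\in S$ there is $\lambda>0$ with
\begin{equation}\label{e.lambda}
|\lambda\tilde\sigma_1(x)-\varphi_1(x)-\chi(x)|<C_0\sqrt\eps,
\end{equation}
where $C_0$ depends only on $\chi$. Off $W$ we have $\mu_p=\chi_p'+o(1)$ by~\eqref{e.gamma} and~\eqref{e.H1}, and $\lambda=1$ works. On $W$ we have $|\varphi_1|<2\eps$ and $|\tilde\sigma_1-\mu_p|<2\eps$. If $x\in W$ and $\chi(x)\le\sqrt\eps$, any sufficiently small $\lambda$ works. If $x\in W$ and $\chi(x)>\sqrt\eps$, then $x\in B$, and $\mu_p(x)$ is a convex combination of $1+o(1)$ and $\chi'_p(x)>\sqrt\eps/2$. So $\tilde\sigma_1(x)$ is nonzero and has argument $O(\sqrt\eps)$, and we take $\lambda=\chi(x)/|\tilde\sigma_1(x)|$.

Condition~\eqref{e.lambda} is open in $x$ and convex in $\lambda$. A partition of unity therefore gives a continuous positive $\lambda$ satisfying it on $S$. We take $v_{kp}a^{kp}H/\lambda$ as the frame for $\tilde s_1$ and keep $u_2,\dots,u_n$.

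\smallskip
\noindent\emph{Step 5: the condition on the new zero set.} Let $\widetilde\Sigma=\{\tilde\sigma_1=\sigma_2=\dots=\sigma_n=0\}$. On this set $|\sigma|=|\sigma_1|\ne0$, so~\eqref{e.new} gives
\[
\mu_p=-\sigma_1(1+o(1))\quad\text{on }\widetilde\Sigma .
\]
On $\widetilde\Sigma\setminus W$ the function $|\sigma|$ is bounded below independently of $p$, and $\mu_p=\chi_p'+o(1)$. Hence $\chi_p'$ is bounded below there. It follows that $\widetilde\Sigma\setminus W\subset B$ and that $\mu_p/\gamma_p$ has positive real part on this set. On $W$ we have
\[
\frac{\mu_p}{\gamma_p}=\frac1H+\Big(1-\frac1H\Big)\frac{\chi_p'}{\gamma_p}.
\]
This also has positive real part, because $\gamma_p$ is close to $1$ on the support of $\chi_p'$.

Thus $\sigma_1/\gamma_p$ has a continuous logarithm on $\widetilde\Sigma$, which we extend continuously to $S$. Now $s_1=\sigma_1u_1$, and $\gamma_p$ is the product of $\varphi_0^{dp}$ and a function without zeros on $S$. So on $\widetilde\Sigma$ the section $s_1$ equals $\varphi_0^{dp}$ times a continuous frame defined on all of $S$.

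The new system therefore satisfies~\eqref{e.att} for $(\varphi_0,\varphi_1+\chi,\varphi_2,\dots,\varphi_n)$, with error $O(\sqrt\eps)$ in place of $\eps$. As $\eps$ is arbitrary, the lemma is proved.
\end{proof}

\end{document}
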